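# A short proof of the Hwang–Jang–Velázquez theorem on the Fokker–Planck equation with absorbing boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of well-posedness, smoothness off the grazing set, Hölder continuity up to the grazing set, and exponential decay for $f_t+vf_x=f_{vv}$ on an interval with absorbing ends. The solution is the free solution minus the potential of the exit measure of a Brownian particle. A counting argument shows that this measure gives mass $O(r^{9/2})$ to a grazing box of size $r$. One integral then yields all the regularity statements, including the endpoint Hölder exponents $(1/6,1/2)$.

## 1. Introduction

### 1.1. The theorem

Let $\Omega=(0,1)\times\mathbb R$. Write $z=(x,v)$ and $Rz=(x,-v)$, and put

$$
\Gamma^+=\big(\{0\}\times(-\infty,0]\big)\cup\big(\{1\}\times[0,\infty)\big),\qquad 
\Gamma^-=R\Gamma^+,\qquad \Sigma=\{(0,0),(1,0)\}.
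$$

These are the closed outgoing boundary, the closed incoming boundary and the grazing set. The kinetic distance to $\Sigma$ is
$$\rho(x,v)=\min(x,1-x)^{1/3}+|v|.$$
We study

$$
f_t+vf_x=f_{vv}\ \text{ in }\Omega,\qquad f=0\ \text{ on }\Gamma^-,\qquad f(0)=f_0. \tag{1}
$$

We use the weak solutions of [HJV, Definition 1.1]. Let $\mathcal A=\partial_t+v\partial_x+\partial_v^2$. A *test function* is $C^1$ in $(t,x)$ and $C^2$ in $v$ up to the boundary, and vanishes for large $|v|$. A *weak solution* is a function $f\in L^\infty([0,T];L^1\cap L^\infty(\Omega))$ such that $t\mapsto\int_\Omega f(t)\psi(t)$ is continuous for every test function $\psi$, and

$$
\int_\Omega f(t)\psi(t)-\int_\Omega f_0\,\psi(0)=\int_0^t\!\!\int_\Omega f\,\mathcal A\psi \tag{2}
$$

for every $t\in[0,T]$ and every test function vanishing on $[0,t]\times\Gamma^+$.

**Theorem.** *Let $0\le f_0\in L^1\cap L^\infty(\Omega)$ and $M=\|f_0\|_\infty$.*

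**(a)** *For every $T>0$, problem (1) has exactly one weak solution. It is nonnegative, and $\|f(t)\|_p\le\|f_0\|_p$ for $p=1,\infty$.*

**(b)** *The solution is $C^\infty$ on $(0,\infty)\times(\overline\Omega\setminus\Sigma)$. If $m=3a+b\ge1$, then*
$$
|\partial_x^a\partial_v^b f(t,z)|\le C_mM\big(t^{-m/2}+t^{-1/4}\rho(z)^{1/2-m}\big).
$$

**(c)** *For $t>0$, the function $f(t)$ is continuous on $\overline\Omega$ and vanishes on $\Gamma^-$, in particular on $\Sigma$. On all of $\overline\Omega$,*
$$
|f(t,x,v)-f(t,x',v')|\le CMt^{-1/4}\big(|x-x'|^{1/6}+|v-v'|^{1/2}\big).
$$

**(d)** *For $p=1,\infty$ and all $t\ge0$,*
$$\|f(t)\|_p\le 2^{-\lfloor t\rfloor}\|f_0\|_p .$$
*Moreover, for each $h>0$ there is $\kappa=\kappa(h)>0$ such that $\|f(t)\|_p\le e^{-\kappa t}\|f_0\|_p$ for all $t\ge h$.*

Here $C$ is absolute and $C_m$ depends only on $m$.

This covers the three main theorems of [HJV], numbered as in the arXiv version. Part (a) is their Theorem 1.2. Parts (b) and (c) contain their Theorem 1.3, which asserts that $f(t)$ lies in every local Sobolev space on $\overline\Omega\setminus\Sigma$ and in $C^{\alpha,3\alpha}_{x,v}(\overline\Omega)$ for $\alpha<1/6$.

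Part (d) is their Theorem 1.4, with one necessary correction. Their $L^1$ bound is printed with prefactor $1$ and no restriction on $t$. In that form it fails as $t\downarrow0$, as we show in Section 6. Part (d) gives both natural corrected forms.

### 1.2. Previous results

The original proof [HJV] builds solutions from a regularized equation. It obtains boundary smoothness from a jump relation and a boundary integral equation for the adjoint problem. It obtains Hölder continuity from barriers made of confluent hypergeometric functions, and decay from an iteration that uses this regularity.

Stronger and more general results have appeared since.

* Lelièvre, Ramil and Reygner developed the theory of the killed Langevin process in any dimension, including a transition density that is smooth inside the domain and continuous up to the boundary [LRR1], and its long-time asymptotics [LRR2].
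* On the interval, Ramil [Ra] proved smoothness of this density off the grazing set, and two-sided bounds that give the optimal exponents $(1/6,1/2)$ at grazing points. He builds on [LRR1], and on the hypergeometric harmonic function and survival asymptotics of [IW, GJW].
* Silvestre [Sil] and Zhu [Z1] proved boundary Hölder estimates for rough coefficients. Henderson, Lucertini and Wang [HLW] found the precise boundary behavior in a half-space using a kinetic Nash inequality. Ros-Oton and Weidner [RW] proved higher-order estimates off the grazing set, and Zhu [Z2] gave sharp estimates at it.
* Kim and Weidner [KW] proved optimal kinetic $C^{1/2}$ regularity of weak solutions for general domains, coefficients and inflow data. They use blow-up, a Liouville theorem, explicit hypergeometric solutions, and [RW].

### 1.3. What is new

The contribution is the proof. We do not claim the endpoint exponents as new, and we treat only problem (1).

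The new step is to read all the regularity from the classical first-exit formula, using two facts:

1. The exit measure gives mass $O(r^{9/2})$ to grazing boxes of size $r$ (Lemma 2).
2. Seen from $\overline\Omega$, the free Gaussian kernel with pole on $\Gamma^+$ can be singular only at $\Sigma$ (Lemma 3).

The single estimate (10) then treats interior, incoming, outgoing and grazing points together, to all orders and uniformly in $v$. There are no special functions, barriers, approximating equations, integral equations or compactness arguments. No hypoellipticity, Schauder or De Giorgi theorem is used.

The only outside tools are Itô's formula, the strong Markov property and Doob's inequality. The probabilistic construction in Section 2 and the duality argument in Section 5 are standard in kind. The survival bound in Lemma 1 is known, but we prove it in full.

## 2. Existence and decay

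Let $(W_t)_{t\in\mathbb R}$ be a two-sided Brownian motion with $W_0=0$ and $\mathbb EW_t^2=2|t|$, and let $I_t=\int_0^tW_s\,ds$. The particle started at $z=(x,v)$, and its exit time, are

$$
Z_t=(X_t,V_t)=(x+tv+I_t,\ v+W_t),\qquad \tau=\inf\{t\ge0:Z_t\notin\Omega\}.
$$

We write $\mathbb P_z$ and $\mathbb E_z$ to show the starting point. Let $z\in\Omega$. Then $\tau>0$. Since $X'=V$, the exit point $Z_\tau$ lies in $\Gamma^+$. Since $X_t$ has a density for $t>0$, we have $\mathbb P_z(\tau=t)=0$ for each fixed $t$.

Define

$$
f(t,z)=\mathbb E_{Rz}\big[f_0(RZ_t);\ \tau>t\big]\ \ge0. \tag{3}
$$

This is the density of surviving particles: for bounded Borel $g$,

$$
\int_\Omega f(t,z)g(z)\,dz=\int_\Omega f_0(z)\,\mathbb E_z[g(Z_t);\ \tau>t]\,dz. \tag{4}
$$

To see this, fix $t$ and the path $W$. The affine map $z\mapsto y=Z_t$ preserves area. The reversed path $(RZ_{t-s})_{0\le s\le t}$ is the particle started at $Ry$ and driven by $W_t-W_{t-s}$, which is again a Brownian motion in $s$. It ends at $Rz$, and it stays in $\Omega$ exactly when the original path does. Changing variables from $z$ to $y$ and taking expectations gives (4).

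Define the **exit measure** on $(0,\infty)\times\Gamma^+$ by

$$
\mu(B)=\int_\Omega f_0(z)\,\mathbb P_z\big((\tau,Z_\tau)\in B\big)\,dz.
$$

Its total mass is at most $\|f_0\|_1$. For any test function $\psi$, Itô's formula gives
$$\mathbb E_z\psi(t\wedge\tau,Z_{t\wedge\tau})=\psi(0,z)+\mathbb E_z\int_0^{t\wedge\tau}\mathcal A\psi(s,Z_s)\,ds.$$
One derivative in $x$ suffices here because $X$ is $C^1$. Integrating against $f_0$ and using (4), we get

$$
\int_\Omega f(t)\psi(t)+\int_{(0,t]\times\Gamma^+}\psi\,d\mu
=\int_\Omega f_0\,\psi(0)+\int_0^t\!\!\int_\Omega f\,\mathcal A\psi. \tag{5}
$$

This is (2) when $\psi$ vanishes on $\Gamma^+$. Continuity of $t\mapsto\int f(t)\psi(t)$ follows from (4) by dominated convergence, because $\mathbb P_z(\tau=t)=0$.

Put $\sigma(t)=\sup_{z\in\Omega}\mathbb P_z(\tau>t)\le1$. By (3), and by (4) with $g=1$,

$$
\|f(t)\|_p\le\sigma(t)\|f_0\|_p\qquad(p=1,\infty).
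$$

This proves (a), except for uniqueness.

The function $\sigma$ is nonincreasing, and it is submultiplicative by the Markov property. Hence $\sigma(t)\le\sigma(h)^{\lfloor t/h\rfloor}$. Survival to time $h$ requires $X_h\in(0,1)$, and $X_h$ is Gaussian with variance $2h^3/3$ whatever the starting point. Therefore

$$
\sigma(h)\le\mathbb P\big(|I_h|<\tfrac12\big)<1,\qquad \sigma(1)\le(4\pi/3)^{-1/2}<\tfrac12 .
$$

Since $\lfloor t/h\rfloor\ge t/(2h)$ for $t\ge h$, this proves (d).

## 3. Few particles exit with small velocity

The next bound goes back to McKean [Mc] and Sinai [Sin]. Our proof is a variant of the counting argument of Dembo, Ding and Gao [DDG]. See also the use of convex minorants in [Mo].

**Lemma 1.** *For all $r,t>0$,*
$$
\mathbb P\big(r^3+rs+I_s>0\ \text{ for all } s\in[0,t]\big)\le Cr^{1/2}t^{-1/4}.
$$

*Proof.* The processes $(I_{r^2s})$ and $(r^3I_s)$ have the same law, so we may take $r=1$. The probability is at most $1$ and is nonincreasing in $t$, so we may take $t=n$ a positive integer. Call the probability $p_n$, and set

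$$
q_n=\mathbb P(I_j>j\ \text{ for }j=1,\dots,n),\qquad D_k(s)=I_{k+s}-I_k-sW_k .
$$

Thus $D_k$ is the height of $I$ above its tangent line at $k$. For $s\ge0$,

$$
D_k(s)=\int_0^s(W_{k+u}-W_k)\,du,\qquad D_k(-s)=\int_0^s(W_k-W_{k-u})\,du .
$$

These are two independent copies of $(I_s)_{s\ge0}$.

Call $k\in\{1,\dots,n\}$ *good* if $D_k(j)>|j|$ for all integers $j$ with $1\le|j|\le n$. Each $k$ is good with probability $q_n^2$. If $k<l$ are both good, then

$$
(l-k)(W_l-W_k)=D_k(l-k)+D_l(k-l)>2(l-k).
$$

So $W$ increases by more than $2$ from one good index to the next. The number of good indices is therefore at most $1+\max_{[0,n]}|W|$. Taking expectations and using Doob's inequality gives $nq_n^2\le C\sqrt n$, that is, $q_n\le Cn^{-1/4}$.

Finally, suppose that $I_1>2$, $W_1>2$, and $D_1(s)>-1-s$ on $[0,n]$. Then
$$I_{1+s}=I_1+sW_1+D_1(s)>1+s\qquad(0\le s\le n).$$
Since $(D_1(s))_{s\ge0}$ is independent of $(I_1,W_1)$, we get $q_n\ge\mathbb P(I_1>2,\,W_1>2)\,p_n$. The first factor is a positive constant. ∎

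The symmetry $(x,v)\mapsto(1-x,-v)$ exchanges the two walls, so we state estimates only for the wall $x=0$.

The particle in (3) has position $x-sv+I_s$. This is at most $r^3+rs+I_s$ when $r=x^{1/3}+v_-$, where $v_-=\max(-v,0)$. Lemma 1 therefore gives

$$
0\le f(t,x,v)\le CMt^{-1/4}\big(x^{1/3}+v_-\big)^{1/2}. \tag{6}
$$

Let $\mu_0$ be the part of $\mu$ on the wall $x=0$. We regard it as a measure in the exit time $s>0$ and the exit velocity $w\le0$.

**Lemma 2.** *For all $r,t>0$,*
$$
\mu_0\big\{(s,w):\ 0\le t-s\le r^2,\ |w|\le r\big\}\le CMt^{-1/4}r^{9/2}.
$$

*Proof.* Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Apply (5) to

$$
\psi(s,x,v)=\chi\Big(\frac{t-s}{r^2}\Big)\,\chi\Big(\frac x{r^3}\Big)\,\chi\Big(\frac vr\Big).
$$

The left side of (5) is at least the measure to be estimated.

The support of $\psi(s)$ in $\Omega$ has area at most $8r^4$. On it, $|\mathcal A\psi|\le Cr^{-2}$, and $f(s)\le CMs^{-1/4}r^{1/2}$ by (6). So the last term of (5) is at most

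$$
CMr^{5/2}\int_{(t-2r^2)_+}^ts^{-1/4}\,ds\le CMr^{9/2}t^{-1/4}.
$$

Here we used $t^{3/4}-u^{3/4}\le(t-u)t^{-1/4}$ for $0\le u\le t$.

The term $\int f_0\psi(0)$ vanishes unless $t\le2r^2$. In that case it is at most $8Mr^4\le CMr^{9/2}t^{-1/4}$. ∎

## 4. Regularity

### 4.1. The free kernel

The variables $W_s$ and $I_s-sW_s/2$ are independent centered Gaussians with variances $2s$ and $s^3/6$. So the particle started at $\zeta=(\xi,w)$, without absorption, has Kolmogorov's density

$$
G_s(\zeta,z)=\frac{\sqrt3}{2\pi s^2}\exp\Big[-Q\Big(\frac{x-\xi}{s^{3/2}},\frac v{s^{1/2}},\frac w{s^{1/2}}\Big)\Big],
$$

where

$$
Q(x,v,w)=3\Big(x-\frac{v+w}2\Big)^2+\frac{(v-w)^2}4 .
$$

Put $K(s,z,w)=G_s((0,w),z)$ for $s>0$, and $K=0$ for $s\le0$. Write $\rho_0=x^{1/3}+|v|$.

**Lemma 3.** *Let $w\le0$. Then $K(\cdot,\cdot,w)$ is smooth on $\{s\in\mathbb R,\ x\ge0,\ z\ne(0,0)\}$. On that set, with $m=2j+3a+b$,*

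$$
|\partial_s^j\partial_x^a\partial_v^bK|\le C_m\big(\rho_0+|s|^{1/2}+|w|\big)^{-4-m}. \tag{7}
$$

*Proof.* The nonnegative quadratic form $Q$ vanishes only on the line $x=v=w$. This line meets the closed cone $\{x\ge0,\ w\le0\}$ only at the origin. By homogeneity, there is $c>0$ such that $Q(y)\ge2c|y|^2$ on the cone.

For $s>0$, let $y=(x/s^{3/2},\,v/s^{1/2},\,w/s^{1/2})$, which lies in the cone. The derivative in (7) equals $s^{-2-m/2}P(y)e^{-Q(y)}$ for a polynomial $P$. It is therefore bounded by

$$
C_m\,s^{-2-m/2}e^{-c|y|^2}.
$$

This implies (7), because $(1+|y_1|^{1/3}+|y_2|+|y_3|)^{4+m}e^{-c|y|^2}$ is bounded. It also shows that every derivative tends to $0$ as $s\downarrow0$, locally uniformly in $z\ne(0,0)$. Hence the extension by zero is smooth. ∎

### 4.2. Proof of (b)

Split the free particles at time $t$ according to whether $\tau>t$ or $\tau<t$. By (4) and the strong Markov property at $\tau$, we obtain the classical first-exit formula of Dynkin and Hunt (cf. [Hu]). For each $t>0$, almost everywhere in $\Omega$,

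$$
f=F-U_0-U_1, \tag{8}
$$

where

$$
F(t,z)=\int_\Omega G_t(\zeta,z)f_0(\zeta)\,d\zeta,\qquad 
U_0(t,z)=\int K(t-s,z,w)\,d\mu_0(s,w),
$$

and $U_1$ is the corresponding potential for the wall $x=1$. From now on we represent $f(t)$ by the right side of (8).

Let $\gamma$ be the Gaussian density of $(I_1,W_1)$. Then
$$G_t(\zeta,z)=t^{-2}\gamma\Big(\frac{x-\xi-tw}{t^{3/2}},\frac{v-w}{t^{1/2}}\Big).$$
Differentiating under the integral shows that $F$ is smooth on $(0,\infty)\times\mathbb R^2$, and that

$$
|\partial_x^a\partial_v^bF|\le M\,t^{-(3a+b)/2}\,\|\partial_1^a\partial_2^b\gamma\|_{L^1}\qquad(a,b\ge0). \tag{9}
$$

Since $\mu_0$ is finite and is carried by $\{w\le0\}$, Lemma 3 lets us differentiate $U_0$ under the integral any number of times. Thus $U_0$ is smooth on $(0,\infty)\times(\overline\Omega\setminus\{(0,0)\})$.

For $s<t$ put $d(s,w)=\max(\sqrt{t-s},|w|)$. Let $m=3a+b\ge1$. By Lemma 3, Fubini's theorem and Lemma 2,

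$$
\begin{aligned}
|\partial_x^a\partial_v^bU_0(t,z)|
&\le C_m\int_{\{s<t\}}\frac{d\mu_0(s,w)}{(\rho_0+d(s,w))^{4+m}}\\
&= C_m(4+m)\int_0^\infty\frac{\mu_0\{s<t,\ d(s,w)\le r\}}{(\rho_0+r)^{5+m}}\,dr\\
&\le C_m'Mt^{-1/4}\int_0^\infty\frac{r^{9/2}\,dr}{(\rho_0+r)^{5+m}}
\;=\;C_m''Mt^{-1/4}\rho_0^{\,1/2-m}.
\end{aligned}\tag{10}
$$

The last integral converges because $m>1/2$. The same holds for $U_1$, with $1-x$ in place of $x$. Now (8), (9) and (10) prove (b). By (2), $f$ solves the equation classically.

### 4.3. Proof of (c)

Two cases of (10) give

$$
|\partial_xU_0|\le CMt^{-1/4}x^{-5/6},\qquad |\partial_vU_0|\le CMt^{-1/4}|v|^{-1/2}.
$$

Over an interval of length $\ell$, the integrals of $x^{-5/6}$ and $|v|^{-1/2}$ are at most $C\ell^{1/6}$ and $C\ell^{1/2}$. Joining two points of $\Omega$ by a horizontal and a vertical segment therefore gives the inequality of (c) for $U_0$. The same argument applies to $U_1$.

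For $F$, (9) gives

$$
|F(t,z)-F(t,z')|\le CM\Big[\min\Big(1,\frac{|x-x'|}{t^{3/2}}\Big)+\min\Big(1,\frac{|v-v'|}{t^{1/2}}\Big)\Big].
$$

Use $\min(1,u)\le u^{1/6}$ in the first term and $\min(1,u)\le u^{1/2}$ in the second. This gives the inequality of (c) for $F$.

So $f(t)$ satisfies that inequality on $\Omega$, and extends continuously to $\overline\Omega$ with the same bound. By continuity, (6) holds on all of $\overline\Omega$. It gives $f(t,0,v)=0$ for $v\ge0$, and by symmetry $f(t,1,v)=0$ for $v\le0$. This proves (c).

## 5. Uniqueness

We have proved (b) and (c) for the solution constructed in Section 2, without using uniqueness. We now use such solutions as test functions.

Let $u$ be the difference of two weak solutions with the same datum. It satisfies (2) with zero datum. By weak continuity, its $L^1$ and $L^\infty$ bounds hold at every time.

Fix $t\in(0,T]$, $\varepsilon>0$ and $0\le g\in C_c(\Omega)$. Let $\tilde f$ be the constructed solution with datum $g\circ R$, and set

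$$
\phi(s,z)=\tilde f(t+\varepsilon-s,Rz),\qquad 0\le s\le t .
$$

By (b) and (c), $\phi$ is bounded and is smooth off $\Sigma$, with

$$
\mathcal A\phi=0,\qquad \phi|_{\Gamma^+}=0,\qquad |\phi_v|\le C(1+\rho^{-1/2}).
$$

In this section constants may depend on $g$ and $\varepsilon$. For $0<r<1/2$, with $\chi$ as in Lemma 2, put

$$
\eta_r(x,v)=\chi(rv)-\chi\Big(\frac vr\Big)\Big[\chi\Big(\frac x{r^3}\Big)+\chi\Big(\frac{1-x}{r^3}\Big)\Big].
$$

This function vanishes where $\rho\le r$ and where $|v|\ge2/r$. It tends to $1$ boundedly and pointwise in $\Omega$ as $r\to0$. So $\eta_r\phi$ is admissible in (2), and

$$
\mathcal A(\eta_r\phi)=\phi\,(v\partial_x+\partial_v^2)\eta_r+2\phi_v\,\partial_v\eta_r .
$$

The right side is $O(r^{-2})$ on the set $\{\min(x,1-x)\le2r^3,\ |v|\le2r\}$, which has area $O(r^4)$. Off this set $\eta_r=\chi(rv)$, whose derivatives are supported in $|v|\ge1/r$, so the right side is $O(r)$ there. Thus (2) gives

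$$
\Big|\int_\Omega u(t)\,\eta_r\,\phi(t)\Big|\le CT\sup_{s\le T}\big(r^2\|u(s)\|_\infty+r\|u(s)\|_1\big).
$$

Letting $r\to0$, we get $\int_\Omega u(t)\phi(t)=0$. By (3), this says

$$
\int_\Omega u(t,z)\,\mathbb E_z[g(Z_\varepsilon);\ \tau>\varepsilon]\,dz=0 .
$$

As $\varepsilon\to0$, the expectation tends boundedly to $g(z)$. Hence $\int_\Omega u(t)g=0$ for all such $g$, and $u(t)=0$. This completes the proof of the Theorem. ∎

## 6. The prefactor in the decay estimate

We show that no $\kappa>0$ makes $\|f(t)\|_1\le e^{-\kappa t}\|f_0\|_1$ hold for all $t>0$ when $f_0$ is the indicator function of $[\frac13,\frac23]\times[-1,1]$.

Let $t\le1/6$. A particle started in this rectangle can exit by time $t$ only if $\max_{[0,t]}|I|\ge1/6$. This forces $\max_{[0,t]}|W|\ge1/(6t)$, which has probability at most $72t^3$ by Doob's inequality. By (4),

$$
\|f(t)\|_1\ge(1-72t^3)\|f_0\|_1 .
$$

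For any $\kappa>0$, the right side exceeds $e^{-\kappa t}\|f_0\|_1$ for small $t>0$. So [HJV, Theorem 1.4(i)] needs either a prefactor larger than $1$ or a restriction $t\ge h>0$. Part (d) proves it in both forms.

## References

[DDG] A. Dembo, J. Ding, F. Gao, *Persistence of iterated partial sums*, Ann. Inst. H. Poincaré Probab. Statist. 49 (2013), 873–884.

[GJW] P. Groeneboom, G. Jongbloed, J. A. Wellner, *Integrated Brownian motion, conditioned to be positive*, Ann. Probab. 27 (1999), 1283–1303.

[HJV] H. J. Hwang, J. Jang, J. J. L. Velázquez, *The Fokker–Planck equation with absorbing boundary conditions*, Arch. Ration. Mech. Anal. 214 (2014), 183–233; arXiv:1311.4635.

[HLW] C. Henderson, G. Lucertini, W. Wang, *A kinetic Nash inequality and precise boundary behavior of the kinetic Fokker–Planck equation*, arXiv:2407.08785.

[Hu] G. A. Hunt, *Some theorems concerning Brownian motion*, Trans. Amer. Math. Soc. 81 (1956), 294–319.

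[IW] Y. Isozaki, S. Watanabe, *An asymptotic formula for the Kolmogorov diffusion and a refinement of Sinai's estimates for the integral of Brownian motion*, Proc. Japan Acad. Ser. A 70 (1994), 271–276.

[KW] K. Kim, M. Weidner, *Sharp regularity near the grazing set for kinetic Fokker–Planck equations*, arXiv:2603.04121.

[LRR1] T. Lelièvre, M. Ramil, J. Reygner, *A probabilistic study of the kinetic Fokker–Planck equation in cylindrical domains*, J. Evol. Equ. 22 (2022); arXiv:2010.10157.

[LRR2] T. Lelièvre, M. Ramil, J. Reygner, *Quasi-stationary distribution for the Langevin process in cylindrical domains, Part I: existence, uniqueness and long-time convergence*, Stochastic Process. Appl. 144 (2022).

[Mc] H. P. McKean, *A winding problem for a resonator driven by a white noise*, J. Math. Kyoto Univ. 2 (1963), 227–235.

[Mo] G. Molchan, *The inviscid Burgers equation with fractional Brownian initial data: the dimension of regular Lagrangian points*, J. Stat. Phys. 167 (2017), 1546–1554.

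[Ra] M. Ramil, *Explicit two-sided estimates and exact boundary regularity for the kinetic Fokker–Planck equation*, arXiv:2209.02378.

[RW] X. Ros-Oton, M. Weidner, *Optimal regularity for kinetic Fokker–Planck equations in domains*, arXiv:2505.11943.

[Sil] L. Silvestre, *Hölder estimates for kinetic Fokker–Planck equations up to the boundary*, arXiv:2206.12387.

[Sin] Ya. G. Sinai, *Distribution of some functionals of the integral of a random walk*, Theoret. and Math. Phys. 90 (1992), 219–241.

[Z1] Y. Zhu, *Regularity of kinetic Fokker–Planck equations in bounded domains*, Ann. H. Lebesgue 7 (2024), 1323–1366.

[Z2] Y. Zhu, *Sharp boundary regularity properties for hypoelliptic kinetic equations*, arXiv:2509.02536.
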